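\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{mathtools,amssymb,microtype,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimm}{dim_M}
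\DeclareMathOperator{\udimm}{\overline{dim}_M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{A dichotomy for the level sets of prevalent H\"older functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of every level set of a prevalent $\alpha$-H\"older function on the unit interval, for all $0<\alpha<1$. The Hausdorff and Minkowski dimensions equal $1-\alpha$ at all levels in the range outside a compact Lebesgue null set, and they vanish at the remaining levels. This follows from a quantitative theorem for maps from $[0,1]^m$ to $\R^d$, which is sharp on the interval.
\end{abstract}

\maketitle

\section{Introduction}

The regularity of a function limits how often it can return to a given value. Let $0<\alpha<1$ and let $C^\alpha([0,1])$ be the Banach space of functions $f\colon[0,1]\to\R$ with finite norm
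\begin{equation*}
  \|f\|_\alpha=\|f\|_\infty+[f]_\alpha,\qquad [f]_\alpha=\sup_{x\ne x'}\frac{|f(x)-f(x')|}{|x-x'|^\alpha}.
\end{equation*}
If $[0,1]$ is cut into intervals of length $r$, then each of them has an image of length $O(r^\alpha)$, and so an average level set $f^{-1}(\{y\})$ meets $O(r^{\alpha-1})$ of them. Thus $1-\alpha$ is the natural guess for the dimension of a level set. Individual functions need not follow it. Esser and Seuret \cite{ES} showed, for example, that every continuous function from $[0,1]$ to $(0,1-\alpha)$ is of the form $y\mapsto\dimh(f^{-1}(\{y\}))$ for some $f\in C^\alpha([0,1])$. We ask which dimensions occur for a typical function, in the sense of Christensen \cite{Chr} and Hunt, Sauer, and Yorke \cite{HSY}.

\begin{definition}
A Borel subset $B$ of a Banach space is \emph{shy} if some Borel measure vanishes on all translates of $B$ and is positive and finite on some compact set. Subsets of such sets are also called shy, and complements of shy sets are called \emph{prevalent}.
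\end{definition}

Clausel and Nicolay \cite{CN} proved that the graph of a prevalent $f\in C^\alpha([0,1])$ has Hausdorff dimension $2-\alpha$. The model result on level sets concerns continuous functions and is due to Balka, Darji, and Elekes \cite{BDE}. We write $\LL^d$ for the $d$-dimensional Lebesgue measure.

\begin{theorem}[Balka--Darji--Elekes]\label{thm:BDE}
A prevalent $f\in C([0,1])$ has $\dimh(f^{-1}(\{y\}))=1$ for all $y$ in an open set $U_f$ such that $\LL^1(f^{-1}(U_f))=1$.
\end{theorem}

They also showed that $U_f$ cannot be required to have full Lebesgue measure in the range, since for a non-shy set of continuous functions a positive measure set of values is attained only once. In \cite[Problem 9.2]{BDE} they asked for H\"older counterparts of Theorem~\ref{thm:BDE}. Anttila, B\'ar\'any, and K\"aenm\"aki \cite{ABK} gave the following partial answer, which is our starting point.

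\begin{theorem}[Anttila--B\'ar\'any--K\"aenm\"aki]\label{thm:ABK}
For a prevalent $f\in C^\alpha([0,1])$, the levels $y$ with $\dimh(f^{-1}(\{y\}))=1-\alpha$ form a set of positive Lebesgue measure. If $\alpha<\frac12$, then in addition $\udimm(f^{-1}(\{y\}))\le1-\alpha$ for every $y\in\R$.
\end{theorem}

Buczolich, K\"aenm\"aki, and Maga \cite{BKM} simplified the proof and obtained the same conclusions for prevalent Weierstrass functions. In a related direction, Galeati and Gubinelli \cite{GG} established Fourier decay for the occupation measure $f_*\LL^1$ of a prevalent H\"older path.

Our main result gives the dimension of every level set, for every $\alpha$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $0<\alpha<1$. For a prevalent $f\in C^\alpha([0,1])$, the range $f([0,1])$ is the disjoint union of an open set $U_f$ and a compact set $E_f$ such that
\begin{enumerate}
  \item $\dimh(f^{-1}(\{y\}))=\dimm(f^{-1}(\{y\}))=1-\alpha$ for all $y\in U_f$,
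  \item $\dimh(f^{-1}(\{y\}))=\dimm(f^{-1}(\{y\}))=0$ for all $y\in E_f$,
  \item $\LL^1(E_f)=\LL^1(f^{-1}(E_f))=0$.
\end{enumerate}
\end{theorem}

In particular, the restriction $\alpha<\frac12$ in Theorem~\ref{thm:ABK} is unnecessary, and the full H\"older counterpart of Theorem~\ref{thm:BDE} holds. These two facts are what the theory of Gaussian local times \cite{GH} leads one to expect, and an approach to the first through fractional Brownian motion is suggested in \cite{ABK}. The theorem goes further in two ways. No intermediate dimension occurs at any level, and, in contrast with the continuous case, $U_f$ contains \emph{Lebesgue almost every} point of the range.

\subsection{Sharp bounds and higher dimensions}
We deduce Theorem~\ref{thm:main} from a quantitative statement for maps from $I=[0,1]^m$ to $\R^d$, where $\alpha d<m$. Put
\begin{equation*}
  \gamma=m-\alpha d,\qquad \kappa=\alpha d/m,\qquad h_0(r)=r^\gamma\bigl(\log\log\tfrac1r\bigr)^{\kappa}\quad(0<r\le\tfrac18).
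\end{equation*}
Let $\HH^h$ be the Hausdorff measure with gauge $h$, and let $N_r(A)$ be the largest number of points of $A$ with mutual distances at least $r$.

\begin{theorem}\label{thm:quant}
Let $0<\alpha<1$ and $\alpha d<m$, and let $\omega\colon(0,1]\to[1,\infty)$ be non-increasing and unbounded. For a prevalent $f\in C^\alpha(I,\R^d)$, the image $f(I)$ is the disjoint union of an open set $U_f\subset\R^d$ and a compact set $E_f$, and there is $C<\infty$ such that for all $0<r\le1$,
\begin{enumerate}
  \item\label{it:upper} $f_*\LL^m\le C\LL^d$ and $N_r(f^{-1}(\{y\}))\le Cr^{-\gamma}$ for all $y\in\R^d$,
  \item\label{it:lower} $\HH^{\omega h_0}(f^{-1}(\{y\}))>0$ for all $y\in U_f$,
  \item\label{it:exc} $N_r(E_f)\le Cr^{-d+1/\omega(r)}$,
  \item\label{it:small} $N_r(f^{-1}(\{y\}))\le C\omega(r)$ for all $y\in E_f$.
\end{enumerate}
\end{theorem}

Take $\omega(r)=\sqrt{\log(e/r)}$. Then $r^{1/\omega(r)}\to0$, so $E_f$ is null for $\LL^d$ and hence for $f_*\LL^m$. The fibres over $U_f$ have Hausdorff and Minkowski dimension $m-\alpha d$, and those over $E_f$ have dimension zero. For $m=d=1$ this is Theorem~\ref{thm:main}. For $m\ge2$ and $d=1$, each non-extremal level set separates the cube and so has dimension at least $m-1>0$; see \cite[Lemma 2.1]{ES}. Thus $E_f=\{\min f,\max f\}$, and \emph{all} other non-empty level sets have dimension $m-\alpha$.

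The function $\omega$ may grow as slowly as we please. The next theorem shows that on the interval it cannot be replaced by a constant in any of \eqref{it:lower}--\eqref{it:small}. Note that a level with a non-empty finite level set must belong to $E_f$.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<1$ and $\alpha d<m$. Neither of the following sets is shy:
\begin{enumerate}
  \item\label{it:sharp1} the set of $f\in C^\alpha(I,\R^d)$ such that $\HH^{h_0}(f^{-1}(\{y\}))=0$ for $\LL^d$-almost all $y$,
  \item\label{it:sharp2} the set of $f\in C^\alpha([0,1])$ such that $\dimh(\{y:\#f^{-1}(\{y\})=k\})=1$ for all odd $k\in\N$.
\end{enumerate}
\end{theorem}

The critical gauge $h_0$ is the one known from the level sets of Brownian motion and Gaussian fields; see Taylor and Wendel \cite{TW} and Xiao \cite{Xiao}.

To prove Theorem~\ref{thm:quant}, we perturb $f$ by a random series with bounded coefficients, in the spirit of \cite{CN}, and construct the local time of the sum as a uniform limit of martingales. This step adapts the method of Peres and Rams \cite{PR} and Shmerkin and Suomala \cite{SS}. We then show that the zeros of the local time within the image form a mean porous set in a weak sense, cf.\ Koskela and Rohde \cite{KR}. Finally, the zero sets coming from separate parts of the domain are translated independently, so only few of them can have a common point. This is carried out in \S\ref{sec:proof}, and Theorem~\ref{thm:sharp} is proved in \S\ref{sec:sharp}.

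\section{Preliminaries}

Euclidean spaces carry the maximum norm, and the balls $B(x,r)$ are open. We let $\DD_n$ be the partition of $I$ into $2^{mn}$ dyadic cubes of side $2^{-n}$, half-open except on the boundary of $I$, and call $n$ their \emph{generation}. The lower corner of a cube $Q$ is $x_Q$. The \emph{colour} of $Q\in\DD_n$ is the residue of $2^nx_Q$ modulo $3\Z^m$. There are at most $3^m$ colours, and two cubes of $\DD_n$ of the same colour are at distance at least $2^{1-n}$.

Theorem~\ref{thm:quant} becomes stronger when $\omega$ is decreased. We therefore assume that $\omega(r)\le\sqrt{\log(e/r)}$, and we write $h=\omega h_0$.

\subsection{Concentration and porosity}
It is convenient to state Chernoff's inequality in terms of square roots.

\begin{lemma}\label{lem:chernoff}
Let $S$ be a finite sum of random variables with values in $[0,1]$. Suppose that the summands can be split into $p$ families, each consisting of independent variables. Then for all $\tau>0$,
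\begin{equation*}
  \PP\bigl(|\sqrt S-\sqrt{\EE S}|\ge\tau\bigr)\le2pe^{-\tau^2/p}.
\end{equation*}
\end{lemma}

\begin{proof}
Let first $p=1$; we may assume that $s=\EE S>0$. Since $\EE e^{\lambda S}\le\exp(s(e^\lambda-1))$ for $\lambda\in\R$, Markov's inequality bounds $\PP(S\ge z)$ for $z>s$, and $\PP(S\le z)$ for $0\le z<s$, by $\exp(-z\log(z/s)+z-s)$. This is at most $\exp(-(\sqrt z-\sqrt s)^2)$, because $z\log(z/s)\ge2z-2\sqrt{sz}$. In general, let $S_1,\ldots,S_p$ be the sums over the families. The triangle inequality in $\ell^2$ gives $|\sqrt S-\sqrt{\EE S}|^2\le\sum_i|\sqrt{S_i}-\sqrt{\EE S_i}|^2$, and the claim follows.
\end{proof}

The next lemma is a variant of the estimates for mean porous sets in \cite{KR}. We include a proof by the John--Nirenberg argument. Here $3P$ is the concentric cube with three times the side of $P$.

\begin{lemma}\label{lem:porous}
Let $Z\subset\R^d$ and $0<\delta\le\frac12$. Call a dyadic cube $P\subset\R^d$ of side $\ell\le1$ \emph{porous} if $P$ meets $Z$ and $3P$ contains a ball of radius $\delta\ell$ disjoint from $Z$. Let $P_0$ be a dyadic cube of side $1$, and let $W_T$ be the set of points of $P_0$ which lie in at least $T$ porous cubes. Then
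\begin{equation*}
  \LL^d(W_T)\le2\exp(-c\delta^{d+1}T)
\end{equation*}
for all $T\ge0$, where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
For a porous cube $P$ of side $\ell$, let $V_P$ be the ball from the definition with its radius halved. Then $\LL^d(V_P)=\delta^d\LL^d(P)$, and $\delta\ell/2\le\dist(z,Z)\le2\ell$ for $z\in V_P$. Hence no point belongs to more than $3^d(1+\log_2(4/\delta))$ of the sets $V_P$. Since $V_P\subset3P$, there is an integer $\Lambda\le C(d)\delta^{-d-1}$ such that
\begin{equation*}
  \sum_{P\subset P',\ P\text{ porous}}\LL^d(P)\le\Lambda\LL^d(P')
\end{equation*}
for every dyadic cube $P'$. For an integer $T\ge0$, the set $W_T$ is a disjoint union of dyadic cubes $P'$, each strictly contained in at most $T$ porous cubes. A point of $P'\cap W_{T+2\Lambda}$ lies in at least $2\Lambda$ porous subcubes of $P'$. Markov's inequality gives $\LL^d(W_{T+2\Lambda})\le\frac12\LL^d(W_T)$, and it remains to iterate.
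\end{proof}

\subsection{Measurability}\label{sec:meas}
We now define $U_f$ and $E_f$ for every $f\in C^\alpha(I,\R^d)$. For a compact set $A\subset I$, let $H(A)$ be the infimum of $\sum_ih(2^{-n_i})$ over all finite covers of $A$ by balls of radii $2^{-n_i}$ with integers $n_i\ge3$. A set of diameter $r\in[2^{-n-1},2^{-n})$ lies in a ball of radius $2^{-n}$, and $h(2^{-n})\le2^\gamma h(r)$. Since also $h(2^{-n})\to0$, compactness gives $H(A)\le2^\gamma\HH^h(A)$.

For a ball $B\subset\R^d$ with rational centre and radius, let $\GG_B$ be the set of $f$ for which $\inf_{y\in B}H(f^{-1}(\{y\}))>0$. Put
\begin{equation*}
  U_f=\bigcup\{B:f\in\GG_B\},\qquad E_f=f(I)\setminus U_f.
\end{equation*}
Then $U_f$ is open and contained in $f(I)$, the set $E_f$ is compact, and Theorem~\ref{thm:quant}\eqref{it:lower} holds by definition. The work lies in showing that $U_f$ is large.

We also note, following \cite{ABK}, that the first inequality in Theorem~\ref{thm:quant}\eqref{it:upper} implies the second, with another constant. Indeed, if the points $x_i\in f^{-1}(\{y\})$ are $r$-separated, then the sets $B(x_i,r/2)\cap I$ are disjoint, have measure at least $(r/2)^m$, and are mapped to within $[f]_\alpha r^\alpha$ of $y$.

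\begin{lemma}\label{lem:borel}
The set of $f\in C^\alpha(I,\R^d)$ which satisfy \eqref{it:upper}--\eqref{it:small} of Theorem~\ref{thm:quant} for some $C$, with $U_f$ and $E_f$ as above, is Borel.
\end{lemma}

\begin{proof}
For fixed $C$, the condition $f_*\LL^m\le C\LL^d$ is closed. In \eqref{it:exc} and \eqref{it:small} it suffices to consider $C\in\N$ and $r=2^{-n}$, since $\omega$ is monotone and $N_{r/2}$ is bounded by a dimensional constant times $N_r$. Fix $r,K>0$, and for an open set $V\subset\R^d$ let
\begin{align*}
  \OO_1(V)&=\{f:N_r(f(I)\setminus V)\le K\},\\
  \OO_2(V)&=\{f:N_r(f^{-1}(\{y\}))\le K\text{ for all }y\notin V\}.
\end{align*}
We have to show that $\{f:f\in\OO_i(U_f)\}$ is Borel. The relation $f\notin\OO_i(V)$ is witnessed by $\lfloor K\rfloor+1$ points of $I$, through conditions which are closed jointly in $f$ and the points. By compactness, $\OO_i(V)$ is open, and $\OO_i(V)=\bigcup_j\OO_i(V_j)$ whenever open sets $V_j$ increase to $V$. Therefore $\{f:f\in\OO_i(U_f)\}$ is the union of the sets
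\begin{equation*}
  \OO_i(B_1\cup\dots\cup B_k)\cap\GG_{B_1}\cap\dots\cap\GG_{B_k}
\end{equation*}
over all finite families of rational balls. Finally, $f\mapsto H(f^{-1}(\{y\}))$ is upper semicontinuous for each $y$, so each $\GG_B$ is an $F_\sigma$ set.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin with the measure that witnesses prevalence. Choose integers $2\le n_1<n_2<\cdots$ with $n_{j+1}>n_j^2$ and $\omega(2^{-n_j})\ge e^j$, and let $q_n=1+\#\{j:n_j\le n\}$. Then $q_n$ increases to infinity, and
\begin{equation}\label{eq:q}
  q_{n+k}\le(1+k)q_n,\qquad q_{n^2}\le2q_n,\qquad q_n\le1+\log\omega(2^{-n}).
\end{equation}
In particular, every fixed power of $q_n$ is $o(\omega(2^{-n}))$, and hence $o(\sqrt n)$. Put
\begin{equation*}
  a_n=2^{-\alpha n}/q_n,\qquad u_n=2^{-mn}a_n^{-d}=q_n^d2^{-\gamma n},
\end{equation*}
so that
\begin{equation}\label{eq:au}
  a_{n+k}\ge4^{-k}a_n,\qquad u_{n+k}\le(1+k)^d2^{-\gamma k}u_n.
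\end{equation}

Let $\varphi$ be a Lipschitz probability density on $\R^d$ supported in $[-1,1]^d$, and let $\xi_Q$, $Q\in\bigcup_n\DD_n$, be independent random vectors with density $\varphi$. For $Q\in\DD_n$ let $\psi_Q(x)=\max\{0,1-2^n\dist(x,Q)\}$, and define
\begin{equation*}
  X_n=a_n\sum_{Q\in\DD_n}\xi_Q\psi_Q,\qquad X=\sum_{n=0}^\infty X_n.
\end{equation*}
Since $\|X_n\|_\infty\le3^ma_n$ and $\Lip(X_n)\le3^m2^{n+1}a_n$, summing two geometric series gives $\|\sum_{l\ge n}X_l\|_\alpha\le C/q_n$ for all values of the coefficients. Thus $X$ is a continuous map from the compact product space of the coefficients to $C^\alpha(I,\R^d)$, and its law is a compactly supported Borel probability measure. By Lemma~\ref{lem:borel}, it suffices to fix $f\in C^\alpha(I,\R^d)$ and prove that
\begin{equation*}
  F=f+X
\end{equation*}
almost surely satisfies the conclusions of Theorem~\ref{thm:quant}.

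In this section $c$ and $C$ are positive non-random constants which depend only on $m,d,\alpha,\varphi$, and $f$, and may change from line to line. Let $F_n=f+\sum_{l<n}X_l$, and let $\FF_n$ be the $\sigma$-algebra generated by the coefficients of generation less than $n$. We have
\begin{equation*}
  \|F\|_\alpha\le C,\qquad\|F_n\|_\alpha\le C,\qquad\|F-F_n\|_\infty\le C2^{-\alpha n}.
\end{equation*}
We repeatedly use the following \emph{locality} property. For $Q\in\DD_n$, the restrictions of $X_l$, $l\ge n$, to $\overline Q$ involve only those $\xi_R$ of generation at least $n$ for which $\overline R$ meets $\overline Q$. For different cubes $Q\in\DD_n$ of the same colour, these sets of coefficients are disjoint.

\subsection{The local time}
Let $x\in Q\in\DD_n$. The vector $\sum_{l\ge n}X_l(x)$ equals $a_n\xi_Q+W$ with $W$ independent of $\xi_Q$, so it has the density
\begin{equation*}
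  p_{n,x}(z)=a_n^{-d}\,\EE\varphi((z-W)/a_n).
\end{equation*}
This density is bounded by $Ca_n^{-d}$, has Lipschitz constant at most $Ca_n^{-d-1}$, and vanishes for $|z|>C2^{-\alpha n}$. Moreover, $p_{n,x}(z)=\EE p_{n+1,x}(z-X_n(x))$ for all $z$, as both sides are continuous densities of the same vector. Consequently, for each $y\in\R^d$ and each dyadic cube $Q$,
\begin{equation*}
  M_l(y,Q)=\int_Qp_{l,x}(y-F_l(x))\dd x
\end{equation*}
is a martingale with respect to $(\FF_l)$. For $Q\in\DD_n$ and $l=n+k\ge n$ we have
\begin{gather}
  \int M_l(y,Q)\dd y=2^{-mn},\qquad M_l(y,Q)=0\ \text{ if }\dist(y,F_l(Q))>C2^{-\alpha l},\label{eq:mass}\\
  M_l(y,Q)\le C2^{mk}u_l,\qquad\Lip(M_l(\cdot,Q))\le C2^{mk}u_l/a_l=C2^{-mn}a_l^{-d-1}.\label{eq:lip}
\end{gather}
Everything below rests on an estimate for the increments
\begin{equation*}
  \Delta_l(Q)=\sup_{y\in\R^d}\bigl|\sqrt{M_{l+1}(y,Q)}-\sqrt{M_l(y,Q)}\bigr|.
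\end{equation*}

\begin{lemma}\label{lem:incr}
If $Q\in\DD_n$, $l=n+k\ge n$, and $t>0$, then
\begin{equation*}
  \PP\bigl(\Delta_l(Q)^2>tu_l\mid\FF_l\bigr)\le C(2^kq_n)^Ce^{-ct}.
\end{equation*}
\end{lemma}

\begin{proof}
Condition on $\FF_l$ and fix $y$. The variable $M_{l+1}(y,Q)$ has mean $M_l(y,Q)$, and it is the sum of $M_{l+1}(y,R)$ over the cubes $R\in\DD_l$ contained in $Q$. These summands lie in $[0,Cu_l]$, and those of one colour are independent by locality. Lemma~\ref{lem:chernoff} yields
\begin{equation*}
  \PP\bigl(\bigl|\sqrt{M_{l+1}(y,Q)}-\sqrt{M_l(y,Q)}\bigr|>\tfrac12\sqrt{tu_l}\bigm|\FF_l\bigr)\le Ce^{-ct}.
\end{equation*}
Both $M_l(\cdot,Q)$ and $M_{l+1}(\cdot,Q)$ vanish outside $B(F_n(x_Q),C2^{-\alpha n})$. By \eqref{eq:au}, this ball has a $2^{-mk}a_l$-net with at most $C(2^kq_n)^C$ points. By \eqref{eq:lip}, moving $y$ to the nearest point of the net changes each of the two functions by at most $Cu_l$, and hence their square roots by at most $C\sqrt{u_l}$. A union bound proves the claim for $t$ larger than a constant. For smaller $t$ it holds after increasing $C$.
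\end{proof}

Apply the lemma with $t=l^2$. Since $\sum_ll\sqrt{u_l}<\infty$, the Borel--Cantelli lemma shows that almost surely, for every dyadic cube $Q$, the functions $M_l(\cdot,Q)$ converge uniformly. We denote the limit by $L(\cdot,Q)$, and put $L(\cdot,Q)=0$ if $M_l(\cdot,Q)$ does not converge uniformly. Almost surely, $L(y,Q)$ is continuous in $y$, is additive under dyadic subdivision of $Q$, and vanishes for $y\notin F(\overline Q)$. Write
\begin{equation*}
  L^*(Q)=\sup_yL(y,Q),\qquad Z_Q=\{y\in F(\overline Q):L(y,Q)=0\}.
\end{equation*}

\subsection{Proof of Theorem \ref*{thm:quant}(\ref*{it:upper})}
Define the $\FF_n$-measurable family
\begin{equation*}
  \cA_n(y)=\{Q\in\DD_n:\dist(y,F_n(Q))\le C_02^{-\alpha n}\},
\end{equation*}
where the constant $C_0$ is so large that $\cA_n(y)$ contains all $Q\in\DD_n$ with $\dist(y,F(Q))\le2^{-\alpha n}$. For $Q\in\cA_n(y)$, the function $M_n(\cdot,Q)$ has integral $2^{-mn}$ and vanishes outside $B(y,C2^{-\alpha n})$. Integrating $M_n(\cdot,I)$ over this ball, we obtain
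\begin{equation}\label{eq:count}
  \#\cA_n(y)\le C2^{\gamma n}\sup_zM_n(z,I).
\end{equation}
By uniform convergence, $M^*=\sup_{n,z}M_n(z,I)$ is almost surely finite. Thus
\begin{equation*}
  \LL^m(F^{-1}(B(y,2^{-\alpha n})))\le2^{-mn}\#\cA_n(y)\le CM^*2^{-\alpha dn}
\end{equation*}
for all $y$ and $n$, and so $F_*\LL^m\le CM^*\LL^d$. As noted in \S\ref{sec:meas}, the bound for the fibres follows.\qed

\subsection{Proof of Theorem \ref*{thm:quant}(\ref*{it:lower})}
We show that the set $U_F$, on which \eqref{it:lower} holds, contains every level where the local time is positive. The exponent $\kappa$ comes from the following tail estimate.

\begin{lemma}\label{lem:tail}
There is a constant $C_1$ such that for $n\ge3$, $Q\in\DD_n$, and $1\le\tau\le n^2$,
\begin{equation*}
  \PP\bigl(L^*(Q)>C_1\tau^\kappa u_n\mid\FF_n\bigr)\le Cq_n^Ce^{-c\tau}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $k\ge0$ be the least integer with $2^{mk}\ge\tau$, and note that $n+k\le n^2$. By Lemma~\ref{lem:incr}, the inequalities $\Delta_{n+k+i}(Q)^2\le\tau2^{\gamma i/2}u_{n+k+i}$ hold for all $i\ge0$ outside an event of conditional probability at most
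\begin{equation*}
  \sum_{i\ge0}C(2^{k+i}q_n)^C\exp(-c\tau2^{\gamma i/2})\le Cq_n^Ce^{-c\tau/4}.
\end{equation*}
Here we used $2^k\le2\tau$ and $\tau2^{\gamma i/2}\ge\frac12(\tau+2^{\gamma i/2})$. When they hold, \eqref{eq:au} and \eqref{eq:lip} give
\begin{equation*}
  \sqrt{L(y,Q)}\le\sqrt{M_{n+k}(y,Q)}+\sum_{i\ge0}\Delta_{n+k+i}(Q)\le C\sqrt{2^{mk}u_{n+k}}.
\end{equation*}
Since $q_{n+k}\le2q_n$, we have $2^{mk}u_{n+k}\le2^d2^{\alpha dk}u_n\le C\tau^\kappa u_n$.
\end{proof}

\begin{proposition}\label{prop:lower}
Almost surely, $\{y:L(y,I)>0\}\subset U_F$, and hence $E_F\subset Z_I$.
\end{proposition}

\begin{proof}
Call $Q\in\DD_n$ \emph{heavy} if $L^*(Q)>h(2^{-n})$. For large $n$, we have $C_1(q_n\log n)^\kappa u_n\le h(2^{-n})$ by \eqref{eq:q}, so Lemma~\ref{lem:tail} with $\tau=q_n\log n$ shows that $\PP(Q\text{ is heavy}\mid\FF_n)\le n^{-10}$. The same lemma with $\tau=n^2$ and the Borel--Cantelli lemma show that almost surely, for all large $n$,
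\begin{equation}\label{eq:crude}
  L^*(Q)\le n^32^{-\gamma n}\quad\text{for all }Q\in\DD_n.
\end{equation}

Let $Y_n$ be a non-random $2^{-\alpha n}$-net, with at most $C2^{\alpha dn}$ points, of a fixed ball containing $F(I)$. Fix $z\in Y_n$, condition on $\FF_n$, and suppose that $\#\cA_n(z)\le n2^{\gamma n}$. The number of heavy cubes in $\cA_n(z)$ then has mean at most $s_n=n^{-9}2^{\gamma n}$. By locality and Lemma~\ref{lem:chernoff}, it exceeds $4s_n$ with probability at most $Ce^{-cs_n}$. This is summable over $z\in Y_n$ and $n$. By \eqref{eq:count}, the assumption on $\#\cA_n(z)$ almost surely holds for all $z$ once $n$ is large. So almost surely, for all large $n$, each $\cA_n(z)$ with $z\in Y_n$ contains at most $4s_n$ heavy cubes. For any $y$, the cubes $Q\in\DD_n$ with $L(y,Q)>0$ all belong to one such family. Together with \eqref{eq:crude}, this gives
\begin{equation}\label{eq:heavy}
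  \sum_{Q\in\DD_n\text{ heavy}}L(y,Q)\le4n^{-6}\quad\text{for all }y\in\R^d
\end{equation}
and all large $n$.

Let $\delta>0$, and choose $n_0\ge3$ so that \eqref{eq:heavy} holds for $n\ge n_0$ and $\sum_{n\ge n_0}4n^{-6}\le\delta/2$. Suppose that $L(y,I)>\delta$, and cover $F^{-1}(\{y\})$ by finitely many balls $B_i$ of radii $2^{-k_i}$, $k_i\ge3$. If some $k_i$ is less than $n_0$, then $\sum_ih(2^{-k_i})\ge\min_{3\le n\le n_0}h(2^{-n})$. Otherwise, let $\mathcal Q$ consist of the cubes of $\DD_{k_i}$ that meet $B_i$, for all $i$. Each ball contributes at most $3^m$ cubes. If $R$ has generation $\max_ik_i$ and $L(y,R)>0$, then $\overline R$ meets $F^{-1}(\{y\})$, so $R$ meets some $B_i$ and lies in a cube of $\mathcal Q$. By additivity and \eqref{eq:heavy},
\begin{equation*}
  \delta<\sum_{Q\in\mathcal Q}L(y,Q)\le\frac\delta2+3^m\sum_ih(2^{-k_i}).
\end{equation*}
Thus $H(F^{-1}(\{y\}))$ is bounded away from zero on the open set $\{y:L(y,I)>\delta\}$, which is therefore contained in $U_F$.
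\end{proof}

\subsection{Proof of Theorem \ref*{thm:quant}(\ref*{it:exc})}
We first show that around \emph{every} point of $I$, at half of the scales, the local time is positive on a ball of nearly maximal size. Call $Q\in\DD_n$ \emph{good} if $L(\cdot,Q)>0$ on some ball of radius $q_n^{-A_1}2^{-\alpha n}$. The integer $A_1$ depends only on $m,d,\alpha$ and is chosen in the next proof.

\begin{lemma}\label{lem:good}
Almost surely, for all large $N$ and all $R\in\DD_{2N}$, at least $N/2$ of the cubes $R_n\in\DD_n$, $N\le n<2N$, which contain $R$ are good.
\end{lemma}

\begin{proof}
Let $k_n=\lceil(1+8d/\gamma)\log_2q_n\rceil$, which increases to infinity. For $Q\in\DD_n$, call $(Q,j)$ a \emph{failure} if
\begin{equation*}
  j\ge k_n\quad\text{and}\quad\Delta_{n+j}(Q)^2>2^{\gamma j/2}u_{n+j}.
\end{equation*}
This event belongs to $\FF_{n+j+1}$. As $q_n\le2^j$ for $j\ge k_n$, Lemma~\ref{lem:incr} gives, for large $n$ and all $j\ge k_n$,
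\begin{equation}\label{eq:fail}
  \PP\bigl((Q,j)\text{ is a failure}\mid\FF_{n+j}\bigr)\le C4^{Cj}\exp(-c2^{\gamma j/2})\le e^{-j^2}.
\end{equation}

We claim that for large $n$, a cube $Q\in\DD_n$ without failures is good. By \eqref{eq:mass}, the maximum of $M_{n+k_n}(\cdot,Q)$ is at least $2c_12^{-\gamma n}$ for a constant $c_1>0$. By \eqref{eq:lip} and \eqref{eq:au}, this function is at least $c_12^{-\gamma n}$ on a ball of radius
\begin{equation*}
  c2^{\alpha dn}a_{n+k_n}^{d+1}\ge c(4^{k_n}q_n)^{-d-1}2^{-\alpha n}\ge q_n^{-A_1}2^{-\alpha n},
\end{equation*}
for a suitable $A_1$ and all large $n$. On the other hand, in the absence of failures,
\begin{equation*}
  \sum_{j\ge k_n}\Delta_{n+j}(Q)\le\sqrt{u_n}\sum_{j\ge k_n}(1+j)^{d/2}2^{-\gamma j/4}\le C\sqrt{u_n}\,2^{-\gamma k_n/8}\le Cq_n^{-d/2}2^{-\gamma n/2}.
\end{equation*}
For large $n$ this is less than $\sqrt{c_12^{-\gamma n}}$, so $L(\cdot,Q)>0$ on the ball, as claimed.

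By \eqref{eq:fail} and the Borel--Cantelli lemma, almost surely there is no failure $(Q,j)$ with $Q\in\DD_n$ and $j\ge n$ once $n$ is large. To count the other failures, fix a large $N$ and $R\in\DD_{2N}$. For $N\le l<4N$, let $T_l$ be the number of $n\in[N,2N)$ such that $(R_n,l-n)$ is a failure. Then $T_l$ is $\FF_{l+1}$-measurable. The values $j=l-n$ which occur are distinct positive integers, so if $T_l\ge1$, then one of them is at least $T_l$. With $\lambda=4m+6$, it follows from \eqref{eq:fail} that
\begin{equation*}
  \EE(e^{\lambda T_l}\mid\FF_l)\le1+\sum_{j\ge k_N}e^{\lambda j-j^2}\le2.
\end{equation*}
Therefore $\PP(\sum_lT_l\ge N/2)\le2^{3N}e^{-(2m+3)N}$. Summing over the $2^{2mN}$ cubes $R$ gives $(2/e)^{(2m+3)N}$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Put $A_2=(d+1)A_1+1$ and $\eta_N=\exp(-N/q_N^{A_2})$.

\begin{proposition}\label{prop:zeros}
Almost surely, for all large $N$ and all dyadic cubes $Q\subset I$ of generation at most $N$,
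\begin{equation*}
  N_{4^{-N}}(Z_Q)\le4^{dN}\eta_N.
\end{equation*}
\end{proposition}

\begin{proof}
Let $y\in Z_Q$, and choose $R\in\DD_{2N}$ with $R\subset Q$ and $y\in F(\overline R)$. Suppose that $N\le n<2N$ and that $R_n$ is good. The corresponding ball is disjoint from $Z_Q$, because $L(\cdot,Q)\ge L(\cdot,R_n)$. It lies in $F(\overline{R_n})$, and hence in $B(y,C_22^{-\alpha n})$ for a constant $C_2\ge1$. So the dyadic cube of $\R^d$ which contains $y$ and has side in $[C_22^{-\alpha n},2C_22^{-\alpha n})$ is porous in the sense of Lemma~\ref{lem:porous}, with $Z=Z_Q$ and $\delta=q_{2N}^{-A_1}/(2C_2)$. Its side is between $4^{-N}$ and $1$ if $N$ is large, and each side arises from at most $2/\alpha$ values of $n$.

By Lemma~\ref{lem:good}, every dyadic cube of side $4^{-N}$ that meets $Z_Q$ is thus contained in at least $\alpha N/4$ porous cubes. The set $Z_Q$ lies in a fixed ball, and $q_{2N}\le2q_N$. Lemma~\ref{lem:porous} therefore bounds the number of these cubes of side $4^{-N}$ by
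\begin{equation*}
  C4^{dN}\exp\bigl(-cNq_N^{-(d+1)A_1}\bigr)=C4^{dN}\eta_N^{cq_N}.
\end{equation*}
Since $q_N\to\infty$ and $\eta_N\to0$, this is at most $4^{dN}\eta_N$ for large $N$.
\end{proof}

Let now $4^{-N}\le r<4^{1-N}$ with $N$ large. Then $\omega(r)\ge\omega(2^{-N})\ge q_N^{A_2}\log4$, so $\eta_N\le4^{-N/\omega(r)}\le r^{1/\omega(r)}$. Propositions~\ref{prop:lower} and~\ref{prop:zeros} give
\begin{equation*}
  N_r(E_F)\le N_{4^{-N}}(Z_I)\le4^dr^{-d+1/\omega(r)}.
\end{equation*}
The remaining values of $r$ only affect the constant, which may depend on $F$.\qed

\subsection{Proof of Theorem \ref*{thm:quant}(\ref*{it:small})}
Let $n$ be large, and put $N=n^2$, $\varrho=4^{-N}$, and $p=6dq_N^{A_2}$. For distinct cubes $Q_1,\ldots,Q_p\in\DD_n$ of the same colour, consider the event
\begin{equation}\label{eq:event}
  Z_{Q_1}\cap\dots\cap Z_{Q_p}\ne\emptyset\quad\text{and}\quad N_\varrho(Z_{Q_i})\le\varrho^{-d}\eta_N\ \text{ for all }i.
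\end{equation}
Condition on all coefficients, of all generations, except $\xi_{Q_1},\ldots,\xi_{Q_p}$. On $\overline{Q_i}$ we have $\psi_{Q_i}=1$ and $\psi_{Q_j}=0$ for $j\ne i$. Hence the restrictions of $F$ and of $F_l$, $l>n$, to $\overline{Q_i}$ are fixed functions plus the constant $a_n\xi_{Q_i}$. By the definitions of $M_l$ and $L$, it follows that
\begin{equation*}
  Z_{Q_i}=Z_i'+a_n\xi_{Q_i}
\end{equation*}
for fixed compact sets $Z_i'$. In particular, the second condition in \eqref{eq:event} is decided by the conditioning. If it holds, then the $\varrho$-neighbourhood of $Z_i'$ has measure at most $C\eta_N$. For each $z\in\R^d$, the events $\dist(z,Z_{Q_i})\le\varrho$ are then independent and have probability at most $Ca_n^{-d}\eta_N$. Letting $z$ run through a $\varrho$-net of a fixed ball containing $F(I)$, we see that \eqref{eq:event} has probability at most $C4^{dN}(Ca_n^{-d}\eta_N)^p$.

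There are at most $2^{mnp}$ choices of the cubes. Since $\log(1/\eta_N)\ge n^2/(2q_n)^{A_2}$ grows faster than $n$, we have $C2^{mn}a_n^{-d}\eta_N\le\eta_N^{1/2}$ for large $n$. So the probability that \eqref{eq:event} occurs for some choice is at most
\begin{equation*}
  C4^{dN}\eta_N^{p/2}=C4^{dN}e^{-3dN},
\end{equation*}
which is summable in $n$. By the Borel--Cantelli lemma and Proposition~\ref{prop:zeros}, almost surely, for all large $n$, no point belongs to $3^mp$ of the sets $Z_Q$, $Q\in\DD_n$.

Let $y\in E_F\subset Z_I$. If $F^{-1}(\{y\})$ meets $Q\in\DD_n$, then $y\in Z_Q$, because $L(y,Q)\le L(y,I)=0$. Thus the fibre meets fewer than $3^mp$ cubes of $\DD_n$, and for $2^{-n-1}<r\le2^{-n}$ we get
\begin{equation*}
  N_r(F^{-1}(\{y\}))\le Cq_n^{A_2}\le C\omega(2^{-n})\le C\omega(r).
\end{equation*}
Again the larger values of $r$ only affect the constant. This completes the proofs of Theorems~\ref{thm:quant} and~\ref{thm:main}.\qed

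\section{Sharpness}\label{sec:sharp}

In both parts of Theorem~\ref{thm:sharp} we are given a compact set $K$ of perturbations, and we construct a function which almost cancels the elements of $K$ on suitable parts of the domain. Constants may now depend on $K$.

\subsection{Proof of Theorem \ref*{thm:sharp}(\ref*{it:sharp1})}\label{sec:gauge}
We cover the fibres using cubes on which the oscillation is unusually small, as in Talagrand's work on fractional Brownian motion \cite{Tal}. For $F\in C^\alpha(I,\R^d)$ and $n\ge3$, let
\begin{equation*}
  S_n(F)=\inf\sum_Rh_0(\diam R)(\diam F(R))^d,
\end{equation*}
where the infimum is over finite partitions of $I$ into dyadic cubes $R$ of generation at least $n$. This is upper semicontinuous in the supremum norm, so $\GG=\{F:S_n(F)=0\text{ for all }n\ge3\}$ is a Borel set for that norm. If $F\in\GG$, choose for each $n$ a partition with sum at most $2^{-n}$. The function $y\mapsto\sum_{R:\,y\in F(\overline R)}h_0(\diam R)$ has integral at most $2^{-n}$, and so tends to zero almost everywhere as $n\to\infty$. Hence $\HH^{h_0}(F^{-1}(\{y\}))=0$ for almost all $y$, and it suffices to prove that $\GG$ is not shy.

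Let $\mu$ be a Borel measure and $K$ a compact set with $0<\mu(K)<\infty$. We construct a random $f\in C^\alpha(I,\R^d)$, measurable for the supremum norm, such that $\PP(f+g\in\GG)=1$ for every $g\in K$. Fubini's theorem then gives an $f$ with $\mu(\GG-f)>0$.

For a dyadic cube $Q$ of side $\ell$, write $g^Q(t)=\ell^{-\alpha}(g(x_Q+\ell t)-g(x_Q))$ for $t\in I$, so that $[g^Q]_\alpha\le[g]_\alpha$. Let $\mathcal N(\theta)$ be the least number such that, for every $Q$, the set $\{g^Q:g\in K\}$ contains a $\theta$-net for the supremum norm with at most $\mathcal N(\theta)$ elements. By a theorem of Kolmogorov and Tikhomirov \cite{KT}, the unit ball of $C^\alpha(I,\R^d)$ can be covered by $\exp(C\theta^{-m/\alpha})$ sets of diameter $\theta$ in the supremum norm, for $0<\theta\le1$. If $K$ is covered by $n(\delta)$ balls of radius $\delta$ in $C^\alpha(I,\R^d)$, it follows that
\begin{equation*}
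  \mathcal N(\theta)\le n(\delta)\exp\bigl(C(\delta/\theta)^{m/\alpha}\bigr)\quad\text{for }0<\theta\le\delta.
\end{equation*}
As $\delta$ is arbitrary, $\log\mathcal N(\theta)=o(\theta^{-m/\alpha})$. We can therefore find $j_0\ge2$ and $\theta_j\in[1/j,1]$, $j\ge j_0$, with
\begin{equation}\label{eq:theta}
  \mathcal N(\theta_j)\le\sqrt j\quad\text{and}\quad\theta_j=o((\log j)^{-\alpha/m}).
\end{equation}

Let $\ell_j=2^{-j^2}$. For each $j\ge j_0$ and $Q\in\DD_{j^2}$, fix a $\theta_j$-net as above and choose an element $w_Q$ of it uniformly at random, all choices being independent. Extend $w_Q$ to $\R^m$ by a $1$-Lipschitz retraction onto $I$ and mollify it at scale $c\theta_j^{1/\alpha}$. This gives a map $v_Q$ on $I$ with
\begin{equation*}
  \|v_Q-w_Q\|_\infty\le\theta_j,\qquad\|v_Q\|_\alpha\le C,\qquad\Lip(v_Q)\le Cj^{1/\alpha}.
\end{equation*}
Fix a Lipschitz function $\chi$ on $I$ which vanishes on $\partial I$ and equals $1$ on $[\frac14,\frac34]^m$. Define $f_j$ on each $Q\in\DD_{j^2}$ by $f_j(x_Q+\ell_jt)=-\ell_j^\alpha\chi(t)v_Q(t)$, and let $f=\sum_{j\ge j_0}f_j$. Then $\|f_j\|_\infty\le C\ell_j^\alpha$, $[f_j]_\alpha\le C$, and $\Lip(f_j)\le Cj^{1/\alpha}\ell_j^{\alpha-1}$. For $|x-x'|\le\ell_j$, treating $i<j$ and $i>j$ separately gives
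\begin{equation}\label{eq:others}
  \sum_{i\ne j}|f_i(x)-f_i(x')|\le Cj^{1/\alpha}4^{-(1-\alpha)j}|x-x'|^\alpha+C\ell_{j+1}^\alpha.
\end{equation}
Using this with $\ell_{j+1}<|x-x'|\le\ell_j$ shows that $f\in C^\alpha(I,\R^d)$. Moreover, since $\theta_j\ge1/j$, the right-hand side of \eqref{eq:others} is at most $\theta_j\ell_j^\alpha$ for large $j$.

Fix $g\in K$ and a large $j$. For $Q\in\DD_{j^2}$, the event $\|g^Q-w_Q\|_\infty\le\theta_j$ has probability at least $j^{-1/2}$. When it occurs, the middle cube $Q^*=x_Q+\ell_j[\frac14,\frac34)^m$ satisfies $\diam(f+g)(Q^*)\le5\theta_j\ell_j^\alpha$, and we call the $2^m$ cubes of $\DD_{j^2+2}$ which form $Q^*$ \emph{flat cubes of stage $j$}. For a uniformly distributed $x\in I$, the events that $x$ lies in a middle cube of stage $j$ have probability $2^{-m}$. They are independent for different $j$, as they involve different binary digits. So the expected measure of the set of points which lie in no flat cube of stage $j\in[J,2J)$ is at most
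\begin{equation*}
  \prod_{J\le j<2J}(1-2^{-m}j^{-1/2})\le e^{-c\sqrt J}.
\end{equation*}
Partition $I$ into the maximal flat cubes of these stages and the remaining cubes of $\DD_{4J^2}$. For fixed $n$ and large $J$, this yields
\begin{equation*}
  \EE S_n(f+g)\le C\sup_{j\ge J}\,(\log j)^\kappa\theta_j^d+C(\log J)^\kappa e^{-c\sqrt J}.
\end{equation*}
By \eqref{eq:theta}, the right-hand side tends to zero as $J\to\infty$. Hence $f+g\in\GG$ almost surely.\qed

\subsection{Proof of Theorem \ref*{thm:sharp}(\ref*{it:sharp2})}
Cantor functions were used to create isolated zeros by Antunovi\'c, Burdzy, Peres, and Ruscher \cite{ABPR}; see also \cite{BDE}. We use the one with the critical exponent. Let $\Theta\colon[0,1]\to[0,1]$ be the Cantor function of the central Cantor set with contraction ratio $2^{-1/\alpha}$. It is non-decreasing and $\alpha$-H\"older. The construction intervals of generation $n$ have length $2^{-n/\alpha}$, and $\Theta$ increases by $2^{-n}$ across each of them.

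\begin{lemma}\label{lem:cantor}
For all $k\in\N$ and $s<1$ there is $0<\delta<\frac18$ with the following property. If $G_1,\ldots,G_k$ satisfy $\|G_i-\Theta\|_\alpha\le\delta$, then the set of $y\in[\frac14,\frac34]$ which every $G_i$ attains exactly once has Hausdorff dimension at least $s$.
\end{lemma}

\begin{proof}
Choose $b=2^p\ge8k$ with $\lfloor b/(4k)\rfloor\ge b^s$, and let $\sigma=1/(8k)$ and $\delta=\sigma/(2b)$. We call the construction intervals of generation $pj$ \emph{$j$-intervals}. On each of them, $G_i-\Theta$ oscillates by at most $\delta b^{-j}$. The \emph{$i$-core} of a $j$-interval $[u,v]$ is
\begin{equation*}
  [G_i(u)+\sigma b^{-j},\,G_i(v)-\sigma b^{-j}].
\end{equation*}
Suppose that $y$ lies in the $i$-cores of nested $j$-intervals $J_j$, $j\ge0$. If $x\in J_j$ is to the left of $J_{j+1}=[u,v]$, then
\begin{equation*}
  G_i(x)\le G_i(u)+\delta b^{-j}<G_i(u)+\sigma b^{-j-1}\le y.
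\end{equation*}
Similarly, $G_i(x)>y$ if $x\in J_j$ is to the right of $J_{j+1}$. Hence $G_i$ attains $y$ exactly once, at the common point of the intervals $J_j$.

Now let $Y$ be a closed interval of length $b^{-j}/(2k)$ which, for every $i$, lies in the $i$-core of a $j$-interval $J^i$. For $j=0$ we can take $Y=[\frac14,\frac14+\frac1{2k}]$. Put $w=b^{-j-1}$, and let $z_i$ be the value of $G_i$ at the left endpoint of $J^i$. Then $Y\subset[z_i,z_i+bw]$. For $1\le l\le b$, the endpoints of the $l$th $(j+1)$-interval in $J^i$ are mapped by $G_i$ to within $\sigma w$ of $z_i+(l-1)w$ and $z_i+lw$, so its $i$-core contains
\begin{equation*}
  [z_i+(l-1)w+2\sigma w,\,z_i+lw-2\sigma w].
\end{equation*}
The $w$-periodic set $\bigcup_i(z_i+w\Z)$ has a gap of length at least $w/k$. Removing $2\sigma w$ from both ends of this gap leaves room for a closed interval of length $w/(2k)$. At least $b/(2k)-2\ge b/(4k)$ translates of this interval by multiples of $w$ lie in $Y$, and each of them lies in the $i$-core of a $(j+1)$-interval in $J^i$, for every $i$. Keeping $\lfloor b/(4k)\rfloor$ of them and iterating, we get a Cantor set of suitable levels of Hausdorff dimension $\log\lfloor b/(4k)\rfloor/\log b\ge s$.
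\end{proof}

A set which contains a translate of every compact set is not shy. So let $K\subset C^\alpha([0,1])$ be non-empty and compact. We construct $f$ such that $f+K$ lies in the set in Theorem~\ref{thm:sharp}\eqref{it:sharp2}. That set is invariant under adding constants, so we may assume that $g(0)=0$ for all $g\in K$. Choose $M\ge1$ with $[g]_\alpha\le M$ on $K$. Let $\ell_i=2^{-i}$ and $J_i=[\ell_i,2\ell_i]$ for $i\ge1$, and write
\begin{equation*}
  g^{(i)}(t)=\ell_i^{-\alpha}g(\ell_i(1+t)),\qquad t\in[0,1].
\end{equation*}
If $g(0)=0$, then $\|g^{(i)}\|_\infty\le2[g]_\alpha$ and $[g^{(i)}]_\alpha\le[g]_\alpha$.

Choose $g_i\in K$ and odd $k_i\in\N$ such that $\{g_i:k_i=k\}$ is dense in $K$ for every odd $k$. Let $\Theta_k$ be the function which, on the $k$ equal subintervals of $[0,1]$, runs through $\Theta$ alternately forwards and backwards. For odd $k$, it satisfies $\Theta_k(0)=0$, $\Theta_k(1)=1$, and $[\Theta_k]_\alpha\le k[\Theta]_\alpha$. Put $A=40M/(2^\alpha-1)$ and $A'=A+20M=2^\alpha A-20M$. Let $P_i$ be the continuous function on $[0,1]$ which is affine on the first and last thirds and satisfies
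\begin{gather*}
  P_i(0)=A+g_i^{(i)}(0),\qquad P_i(1)=2^\alpha A+g_i^{(i)}(1),\\
  P_i(t)=A'+\Theta_{k_i}(3t-1)/k_i\quad\text{for }\tfrac13\le t\le\tfrac23.
\end{gather*}
It increases on the first and last thirds, and its values lie in $[A-2M,2^\alpha A+2M]$. Define $f$ by $f(0)=0$ and $f^{(i)}=P_i-g_i^{(i)}$. This is consistent, because it gives $f(x)=Ax^\alpha$ at the endpoints of each $J_i$. As $\sup_i\|f^{(i)}\|_\alpha<\infty$, the function $f$ is uniformly $\alpha$-H\"older on the intervals $J_i$ and $|f(x)|\le Cx^\alpha$. Hence $f\in C^\alpha([0,1])$.

Let $g\in K$ and $F=f+g$. All functions $F^{(l)}=P_l+(g-g_l)^{(l)}$ take values in $[A-6M,2^\alpha A+6M]$. Therefore $F\le(A+6M)\ell_i^\alpha$ to the left of $J_i$, and $F\ge(2^\alpha A-12M)\ell_i^\alpha$ to the right of $J_i$. So the values in $[A'\ell_i^\alpha,(A'+1)\ell_i^\alpha]$ are attained only in $J_i$.

Given an odd $k$ and $s<1$, take $\delta$ from Lemma~\ref{lem:cantor}, and choose $i$ with $k_i=k$ and $\|g-g_i\|_\alpha\le\delta/(3k)$. The function $G=k(F^{(i)}-A')$ is at most $\delta$ on the first third of $[0,1]$ and at least $1-\delta$ on the last third. On each of the $k$ equal pieces of the middle third it is, after an affine change of variable, within $\delta$ of $\Theta$ in the norm $\|\cdot\|_\alpha$. At the endpoints of these pieces its values lie outside $[\frac14,\frac34]$. By Lemma~\ref{lem:cantor}, the values in $[\frac14,\frac34]$ which $G$ attains exactly $k$ times form a set of dimension at least $s$. For each such value $y$, the function $F$ attains $(A'+y/k)\ell_i^\alpha$ exactly $k$ times. Since $s<1$ was arbitrary, the proof is complete.\qed

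\section{Discussion and open questions}

The assumption $\alpha d<m$ only excludes a case in which all fibres are small. Indeed, it was not used in Lemma~\ref{lem:incr} or in \eqref{eq:count}. If $\alpha d\ge m$, then $u_n$ is non-decreasing, and Lemma~\ref{lem:incr} with $t=l^2$ shows that almost surely $\sup_zM_n(z,I)=O(n^4u_n)$. By \eqref{eq:count}, we get $\sup_yN_{2^{-n}}(F^{-1}(\{y\}))=O(n^5)$. This is a Borel condition by the proof of Lemma~\ref{lem:borel}, so all non-empty fibres of a prevalent map have Minkowski dimension zero.

In \cite{ABK}, prevalence is witnessed by the Lebesgue measure on a finite-dimensional subspace, called a probe space. No probe space can give Theorem~\ref{thm:quant} for $\omega(r)=\log\log(e^e/r)$. To see this, let the set $K$ in \S\ref{sec:gauge} lie in a $k$-dimensional subspace. Then $\mathcal N(\theta)\le C\theta^{-k}$, we may take $\theta_j=j^{-1/(3k)}$, and the proof goes through with $\omega h_0$ in place of $h_0$. This obstruction concerns the gauge, and says nothing about dimensions.

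\begin{question}
Is there a finite-dimensional probe space for the set of $f\in C^\alpha([0,1])$ such that $\dimh(f^{-1}(\{y\}))=1-\alpha$ for $\LL^1$-almost all $y\in f([0,1])$?
\end{question}

For real-valued functions, the exceptional set has Hausdorff dimension one for a non-shy set of functions if $m=1$, and it prevalently consists of two points if $m\ge2$. For $d\ge2$ it contains the boundary of the image, but we have not determined whether Theorem~\ref{thm:quant}\eqref{it:exc} is sharp.

\begin{question}
For which $m$, $d\ge2$, and $\alpha<\min\{1,m/d\}$ does a prevalent $f\in C^\alpha(I,\R^d)$ satisfy $\dimh(E_f)<d$?
\end{question}

\end{document}
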